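# Positive pluriharmonic functions on the polydisc and the ball: dense extreme points and universal faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rudin asked in 1970 for the extreme points of the convex set of normalized positive pluriharmonic functions on the polydisc. We prove that in every dimension $n\ge2$, for both the polydisc and the ball, these extreme points are dense and form a space homeomorphic to $\ell^2$. They are also generic in $L^p$ norm for every $p<\infty$, although none is bounded. Every metrizable compact convex set occurs as a closed face. We also disprove Knese's conjectured classification of the rational extreme points on the bidisc.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be the polydisc $\mathbb D^n$ or a ball centred at $0$. Let $\mathcal C$ be the cone of nonnegative pluriharmonic functions on $\Omega$, with the topology of locally uniform convergence, and put
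$$\mathcal P=\{u\in\mathcal C:u(0)=1\}.$$
Equivalently, $\mathcal P$ is the compact convex set of holomorphic $f$ with $\operatorname{Re}f>0$ and $f(0)=1$. For $n=1$ its extreme points are the Poisson kernels. They form a circle, and this gives the Herglotz formula.

For $n\ge 2$, Rudin [12] asked for the extreme points on the polydisc. The problem for the ball appears in [3] and [13, Ch. 19]. The best previous results known to me are the following.

- Forelli [2] proved that if $(1+\phi)/(1-\phi)$ is extreme, then $\phi$ is irreducible in the Schur class.
- On the unit ball, Forelli [1, 4] obtained extreme points from $\phi=\sum z_j^2$ and from normalized monomials with coprime positive exponents. The latter examples accumulate at the constant $1$, so $\operatorname{ext}\mathcal P$ is not closed. See also [9].
- McDonald showed that rational inner $\phi$ give finite-dimensional faces on the polydisc [7]. He also constructed an extreme point on the bidisc with absolutely continuous boundary measure [8].
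- Knese [5] constructed rational extreme points on the bidisc from *saturated* polynomials. He conjectured that these are all the extreme points with $\phi$ rational inner.
- Nedic and Saksman [10] classified the Nevanlinna measures carried by hyperplanes and identified the extremal ones.

These results give necessary conditions or special families. Here we determine the closure and the topological type of $\operatorname{ext}\mathcal P$, and all the affine types of closed faces.

For $1\le p<\infty$, let $\mathcal P^p$ consist of those $u\in\mathcal P$ whose boundary measure (on the torus or the sphere, respectively) has a density in $L^p$. It is complete in the $L^p$ norm. We metrize $\mathcal P$ by $\sup_{\frac12\Omega}|u-v|$. We write $\operatorname{Aff}(K,X)$ for the continuous affine maps $K\to X$, with the uniform metric. **From now on $n\ge2$.**

**Theorem A.** *Let $K$ be a nonempty metrizable compact convex subset of a locally convex space. Let $X=\mathcal P$, or $X=\mathcal P^p$ with $1\le p<\infty$. The maps that are homeomorphisms of $K$ onto closed faces of $\mathcal P$ form a residual subset of $\operatorname{Aff}(K,X)$.*

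**Corollary B.**

1. *$\operatorname{ext}\mathcal P$ is a dense $G_\delta$ in $\mathcal P$.*
2. *For $1\le p<\infty$, the set $\mathcal P^p\cap\operatorname{ext}\mathcal P$ is a norm-dense $G_\delta$ in $\mathcal P^p$. No extreme point is bounded.*
3. *Every metrizable compact convex set is affinely homeomorphic to a closed face of $\mathcal P$.*
4. *$\operatorname{ext}\mathcal P$ is homeomorphic to $\ell^2$.*

These results do not give a test for the extremality of an individual function. They do rule out an answer to Rudin's question of the one-variable kind. By Milman's theorem, no proper closed subset of $\mathcal P$ has closed convex hull $\mathcal P$. Since $\ell^2$ is not $\sigma$-compact, $\operatorname{ext}\mathcal P$ is not a countable union of compact families. Through the Cayley transform, (2) also says that a norm-generic absolutely continuous Nevanlinna measure is extremal.

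Properties (1) and (4) are shared by the Poulsen simplex, whose closed faces realize all metrizable *simplices* [6].

On the polydisc we also obtain an explicit dense family of extreme points.

**Theorem C.** *Let $q$ be a polynomial without zeros on $\overline{\mathbb D}^n$, of multidegree at most $\mathbf d=(d,d_2,\dots,d_n)$. Put $\tilde q(z)=z^{\mathbf d}\,\overline{q(1/\bar z)}$ and $B=\tilde q/q$. Suppose that $B(s,\cdot)$ is nonconstant for every $|s|\le1$. If $N>3d$, then the real part of*
$$F=\frac{(1-B)(1-z_1^N)}{1-Bz_1^N}$$
*spans an extreme ray of $\mathcal C$. Moreover:*

1. *Let $f$ be a polynomial with $f(0)=1$ and $\operatorname{Re}f>0$ on $\overline{\mathbb D}^n$. Then $f$ agrees at $0$, to any prescribed order, with an extreme point that is a constant multiple of such an $F$.*
2. *Knese's conjecture is false.*

Section 2 reduces Theorem A to a rigidity statement. Sections 3 and 4 prove that statement for the polydisc and the ball, by different mechanisms. Sections 5 and 6 prove Corollary B and Theorem C.

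## 2. Reduction to a rigidity statement

We take the ball to be $\{|z|^2<n\}$, so that in both cases $\mathbb D^n\subset\Omega$ and $\mathbb T^n\subset\partial\Omega$. Tori carry normalized Haar measure.

On $\mathbb D^n$, each $v\in\mathcal C$ is the Poisson integral of a positive measure on $\mathbb T^n$. This measure determines $v$, and we also denote it by $v$. Inequalities between functions pass to their measures. Call $k\in\mathbb Z^n$ *mixed* if it has both a positive and a negative entry. Then $\hat v(k)=0$ for mixed $k$. The sets $\{v\in\mathcal C:v(0)\le C\}$ are compact, and convergence in them is equivalent to convergence of all Fourier coefficients. The degree of a trigonometric polynomial is the maximum of $|k|_\infty$ on its spectrum.

For $A\in\operatorname{Aff}(K,X)$, define the set of minorants
$$\mathcal M(A)=\{v\in\mathcal C: v\le A(a)\text{ for some }a\in K\}.$$
Call $A$ *regular* if its values are strictly positive on $\overline\Omega$ and are real parts of holomorphic polynomials of bounded degree.

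Regular maps are dense. Indeed, the circle acts continuously and isometrically on $X$ by $u\mapsto u(\lambda\,\cdot)$. So the Fejér means $\Sigma_j$ of this action converge to the identity uniformly on compact sets, and $(1-\tau)\Sigma_jA+\tau$ is regular for $0<\tau<1$.

Put $\mathbf 1=(1,\dots,1)$ and
$$\Gamma=\{k\in\mathbb Z^n:k_n=0\}\ \text{ for the polydisc},\qquad \Gamma=\mathbb Z\mathbf 1\ \text{ for the ball}.$$

**Proposition 1 (rigidity).** *Let $A$ be regular, and suppose that*
$$A(a)=\sum_{i=1}^m\ell_i(a)\alpha_i\quad\text{on }\mathbb T^n,\tag{1}$$
*where the $\ell_i$ are strictly positive continuous affine functions on $K$ and the $\alpha_i$ are strictly positive trigonometric polynomials. Let $\mathcal D$ be the set of $v\in\mathcal C$ that have the form $\sum\gamma_i\alpha_i$ on $\mathbb T^n$, with each $\gamma_i$ bounded, nonnegative and with spectrum in $\Gamma$.*

*For every open $U\subset\mathcal C$ containing $\mathcal D$, every $1\le p<\infty$ and every $\epsilon>0$, there is $A'\in\operatorname{Aff}(K,\mathcal P^p)$ with*
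$$\sup_a\|A'(a)-A(a)\|_p<\epsilon,\qquad \mathcal M(A')\subset U.$$

The $\alpha_i$ may have mixed frequencies. We use this freedom to impose a linear inequality on all minorants. For a real trigonometric polynomial $\varphi$, write $L_\varphi(v)=\int_{\mathbb T^n}\varphi\,dv$.

**Lemma 2.** *Let $A$ be regular, let $L=L_\varphi$ satisfy $L\circ A<0$, and let $\epsilon>0$. Then $A$ can be approximated in $\operatorname{Aff}(K,\mathcal P^p)$ by maps $A'$ such that $L<\epsilon$ on $\mathcal M(A')$.*

*Proof.* Put $\ell_1=-L\circ A$. Let $\alpha_1>0$ be a constant so small that $u_a=A(a)-\ell_1(a)\alpha_1$ is positive on $\mathbb T^n$ for all $a$.

Let $\Phi$ be a Fejér kernel on $\mathbb T^n$ of high order, plus a small positive constant. Its Fourier coefficients are close to $1$ on the spectra of the $u_a$. Hence $u_a=w_a*\Phi$, where the $w_a$ are strictly positive trigonometric polynomials of bounded degree, continuous and affine in $a$. For a sufficiently fine finite subgroup $G\subset\mathbb T^n$,
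$$u_a(x)=|G|^{-1}\sum_{y\in G}w_a(y)\Phi(x\bar y).$$
This gives a decomposition (1). Set $r_1=L(\alpha_1)+1$ and $r_i=L(\alpha_i)$ for $i>1$. Then $\sum r_i\ell_i=0$.

Let $D\ge1$ bound the degrees of $\varphi$ and the $\alpha_i$. Put $k^0=3De_n-e_1$, and $k^i=(5D+i)e_n$ for $1\le i\le m$. Define
$$\alpha_i^\tau=\alpha_i+\tau\operatorname{Re}\big(r_ix^{k^0}+x^{k^i}\big),\qquad A^\tau(a)=A(a)+\tau\sum_i\ell_i(a)\operatorname{Re}z^{k^i}.$$
For small $\tau>0$, the map $A^\tau$ is regular and close to $A$, the $\alpha_i^\tau$ are positive, and $A^\tau=\sum\ell_i\alpha_i^\tau$ on $\mathbb T^n$. We apply Proposition 1 to $A^\tau$ with $U=\{L<\epsilon\}$. It suffices to show that $L(v)\le0$ for each $v=\sum\gamma_i\alpha_i^\tau$ in the corresponding set $\mathcal D$.

Let $\pi(k)=k_n$ for the polydisc and $\pi(k)=k_n-k_1$ for the ball. Then $\pi$ vanishes on $\Gamma$, and $|\pi|\le2D$ on the spectra of $\varphi$ and the $\alpha_i$. The numbers $\pi(k^0),\dots,\pi(k^m)$ are distinct and exceed $2D$. Therefore
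$$\hat v(k^0)=\frac\tau2\sum_i r_i\hat\gamma_i(0),\qquad \hat v(k^i+h)=\frac\tau2\hat\gamma_i(h)\quad(h\in\Gamma,\ i\ge1).$$
Since $k^0$ is mixed, $\sum r_i\hat\gamma_i(0)=0$. If $h\in\Gamma$ and $0<|h|_\infty\le2D$, then one of $k^i\pm h$ is mixed. As $\gamma_i$ is real, this gives $\hat\gamma_i(h)=0$. Consequently
$$L(v)=\sum_i\int\varphi\alpha_i\gamma_i=\sum_i\hat\gamma_i(0)L(\alpha_i)=-\hat\gamma_1(0)\le0.\qquad\square$$

**Proof of Theorem A.** For $\varphi$ with coefficients in $\mathbb Q+i\mathbb Q$ and rational $\epsilon>0$, let $\mathcal G(\varphi,\epsilon)$ be the set of $A\in\operatorname{Aff}(K,X)$ such that
$$\max_KL_\varphi\circ A>0\qquad\text{or}\qquad L_\varphi<\epsilon\text{ on }\mathcal M(A).$$
Its complement is closed, by compactness of $K$ and of $\{v\in\mathcal C:v(0)\le1\}$. The set is also dense. Indeed, if $A$ is regular and $L_\varphi\circ A\le0$, apply Lemma 2 to $\varphi-\epsilon/2$ with tolerance $\epsilon/2$, taking $p=1$ if $X=\mathcal P$.

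Let $A$ belong to all the $\mathcal G(\varphi,\epsilon)$. Suppose that $A(a)=sv+(1-s)w$ with $v,w\in\mathcal P$ and $0<s<1$. If $v\notin A(K)$, then Hahn–Banach in the product space of Fourier coefficients gives a rational $\varphi$ with $L_\varphi\circ A<0<L_\varphi(v)$. But $sv\in\mathcal M(A)$, so $sL_\varphi(v)<\epsilon$ for every rational $\epsilon>0$. This is a contradiction. Thus the compact convex set $A(K)$ is a face.

Finally, the injective maps form a $G_\delta$, because separating all pairs of points at distance at least $1/j$ is an open condition. To see that they are dense, take continuous affine functions $\xi_j:K\to[-1,1]$ that separate points. To a regular map of degree at most $M$, add
$$\tau\sum_{j\ge1}2^{-j}\xi_j(a)\operatorname{Re}(z_1/\sqrt n)^{M+j}$$
with $\tau>0$ small. $\square$

## 3. Rigidity on the polydisc

The source of rigidity is that vanishing on a family of hypersurfaces forces extra Fourier coefficients to vanish.

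**Lemma 3.** *Let $\lambda\in L^1(\mathbb T^n)$ be real, and let $t=(x_1\cdots x_{n-1})^N$. If the mixed Fourier coefficients of $(1-\operatorname{Re}t)\lambda$ vanish, then $\hat\lambda(k)=0$ whenever $|k_1|<N$ and $k_n\ne0$.*

*Proof.* We may assume $k_n>0$. Put $e=(N,\dots,N,0)$ and $a_j=\hat\lambda(k-je)$. For $j\ge1$ the index $k-je$ is mixed, so $2a_j=a_{j-1}+a_{j+1}$. Thus $(a_j)_{j\ge0}$ is an arithmetic progression. It tends to $0$ by the Riemann–Lebesgue lemma, so $a_0=0$. $\square$

Let $\alpha=(\alpha_1,\dots,\alpha_m)$ be a tuple of nonnegative continuous functions on $\mathbb T^n$, and let $J\subset\{1,\dots,m\}$. Let $\mathcal D_J(\alpha)$ be the set of $v\in\mathcal C$ of the form $\sum\gamma_l\alpha_l$, where $0\le\gamma_l\le1$ and $\gamma_l$ is independent of $x_n$ for $l\in J$.

**Lemma 4.** *Let the $\alpha_l$ be strictly positive trigonometric polynomials. Let $i\notin J$, let $U\supset\mathcal D_{J\cup\{i\}}(\alpha)$ be open, and let $\epsilon>0$. There are strictly positive trigonometric polynomials $\sigma_l$ such that:*

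- *each $\sigma_l-\alpha_l$ is the real part of a holomorphic polynomial vanishing at $0$;*
- *$\|\sigma_l-\alpha_l\|_p<\epsilon$ for each $l$;*
- *$\mathcal D_J(\sigma)\subset U$.*

*Proof.* It suffices to find $\sigma_l=\alpha_l+\operatorname{Re}G_l\ge0$ with the last two properties, where $G_l$ is in the polydisc algebra and $G_l(0)=0$. Indeed, by weak-* compactness, the inclusion $\mathcal D_J(\sigma)\subset U$ survives small uniform perturbations of $\sigma$. We may therefore replace $G_l$ by $(1-\tau)G_l$, and then by a nearby polynomial vanishing at $0$.

**Step 1: construction.** We use the function
$$g(b,t)=\frac{(1-b)(1-t)}{1-bt}=1-b-\frac{(1-b)^2t}{1-bt},\tag{2}$$
a known extreme point on the bidisc (see [5]). For $|b|<1=|t|$,
$$\operatorname{Re}g(b,t)=(1-\operatorname{Re}t)\frac{1-|b|^2}{|1-bt|^2}.$$

Choose trigonometric polynomials $f_l$ with spectrum in $\{k_n\ge0\}$ and $\operatorname{Re}f_l=\alpha_l$. For small $\delta>0$ put
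$$\varepsilon_i=\delta^2,\qquad\varepsilon_l=\delta\quad(l\ne i),\qquad b_l=1-\varepsilon_lf_l.$$
Then $|b_l|\le1-c_0\varepsilon_l$ for a fixed $c_0>0$. As $\delta\to0$, the function
$$\varepsilon_l^{-1}g(b_l,t)-f_l=-\frac{\varepsilon_lf_l^2t}{1-b_lt}$$
stays uniformly bounded and tends to $0$ uniformly away from $t=1$. Hence
$$\sup_x\int_{\mathbb T}\big|\varepsilon_l^{-1}g(b_l(x),t)-f_l(x)\big|^p\,dt\to0\qquad(\delta\to0).\tag{3}$$

Next we make $b_i$ almost unimodular on a thin set, adapting Rudin's rational inner approximation [11, Ch. 5]. Given $\delta$, choose in this order:

- an integer $M>1/\delta$, and $r$ with $\max|b_i|<r<1$ and $1-r^2<\delta^6$;
- an integer power $\psi$ of $\frac14|1+(x_1\bar x_n)^M|^2$ with $\|\psi\|_p<\delta^3(1-r)^2$;
- a multiple $\chi$ of an integer power of $\psi$ with $\int\chi=1$ and $\int\chi(1-\psi^2)<\delta^6(r-\max|b_i|)^2$.

Put $W=\psi\cdot(x_1\cdots x_n)^R$ and
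$$B_i=b_i+\frac{(r^2-|b_i|^2)W}{r+\bar b_iW},\qquad B_l=b_l\quad(l\ne i).$$
Expansion in a geometric series shows that, for large $R$, the function $B_i-b_i$ lies in the polydisc algebra and has spectrum in $\{k_n>M+\deg\chi\}$. Fix such an $R$. Since
$$r^2-|B_i|^2=\frac{r^2(r^2-|b_i|^2)(1-\psi^2)}{|r+\bar b_iW|^2},$$
we have
$$|B_i|\le r,\qquad\int\chi(1-|B_i|^2)\le2\delta^6.\tag{4}$$
Also $|B_i-b_i|\le2\psi$.

Finally, put $t=(x_1\cdots x_{n-1})^N$ and
$$\sigma_l^N=\varepsilon_l^{-1}\operatorname{Re}g(B_l,t)=\varepsilon_l^{-1}(1-\operatorname{Re}t)\,\kappa_l^N,\qquad\kappa_l^N=\frac{1-|B_l|^2}{|1-B_lt|^2}.$$
For large $N$, both $B_lt$ and $(1-B_l)^2t$ lie in the polydisc algebra and vanish at $0$. By (2), $\sigma_l^N-\alpha_l$ has the required form.

We repeatedly use the following averaging fact. If $\Psi$ is continuous on $\mathbb T^n\times\mathbb T$, then $\Psi(x,t(x))\to\int\Psi(x,t)\,dt$ weak-* in $L^\infty$ as $N\to\infty$.

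Since $|\partial_bg|\le4(1-r)^{-2}$ for $|b|\le r$, replacing $b_i$ by $B_i$ changes $\sigma_i^N$ by at most $8\delta$ in $L^p$. By (3) and averaging, $\|\sigma_l^N-\alpha_l\|_p<\epsilon$ for all $l$ when $\delta$ is small and $N\ge N(\delta)$.

**Step 2: the limit $N\to\infty$.** Suppose the lemma fails. Then for every small $\delta$ and all large $N$ there is
$$v^N=\sum_l\gamma_l^N\sigma_l^N\in\mathcal D_J(\sigma^N)\setminus U.$$
Fix $\delta$ and pass to a subsequence with weak-* limits
$$\gamma_l^N\to\gamma_l,\qquad\gamma_l^N\kappa_l^N\to c_l,\qquad\gamma_l^N\sigma_l^N\to v_l.$$
Then $v=\sum v_l\in\mathcal C\setminus U$. By averaging, $\kappa_l^N\to1$, so $0\le c_l\le1$.

Apply Lemma 3 to $\lambda=\sum_l\varepsilon_l^{-1}\gamma_l^N\kappa_l^N$ and let $N\to\infty$. It follows that
$$c:=c_i+\delta\sum_{l\ne i}c_l\quad\text{is independent of }x_n,\qquad0\le c-c_i\le m\delta.\tag{5}$$

For $l\ne i$, averaging and (3) give $\|v_l-\gamma_l\alpha_l\|_\infty=o(1)$ as $\delta\to0$. For $l=i$, put $\tilde\alpha=\delta^{-2}\operatorname{Re}(1-B_i)\ge0$. Averaging and Cauchy–Schwarz give, almost everywhere,
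$$|v_i-c_i\tilde\alpha|\le\delta^{-2}\int_{\mathbb T}|\bar t-B_i|\,\frac{1-|B_i|^2}{|1-B_it|^2}\,dt\le\delta^{-2}\sqrt{1-|B_i|^2}.$$
By (4), $\int\chi|v_i-c_i\tilde\alpha|\le\sqrt2\,\delta$.

The function $\chi(\tilde\alpha-\alpha_i)$ has spectrum in $\{|k_n|>M\}$. In particular, $\int\chi\tilde\alpha=\int\chi\alpha_i\le\max\alpha_i$. Together with (5), these estimates yield
$$\Big\|\chi v-\chi c\tilde\alpha-\sum_{l\ne i}\chi\gamma_l\alpha_l\Big\|_1=o(1)\qquad(\delta\to0).\tag{6}$$

**Step 3: the limit $\delta\to0$.** Let $|k|_\infty<M$. The spectrum of $\chi$ lies in $\mathbb ZM(e_1-e_n)$, and $k+jM(e_1-e_n)$ is mixed for $j\ne0$. Hence $\widehat{\chi v}(k)=\hat v(k)$.

Because $c$ is independent of $x_n$, the $k$-th coefficient of $c\chi(\tilde\alpha-\alpha_i)$ vanishes. So (6) gives
$$\hat v(k)=\Big(\chi c\,\alpha_i+\sum_{l\ne i}\chi\gamma_l\,\alpha_l\Big)^{\wedge}(k)+o(1).$$

Now let $\delta\to0$. Then $M\to\infty$, and $\chi\to1$ weakly as measures. Along a subsequence, the measures $\chi c$ and $\chi\gamma_l$ converge weakly to functions with values in $[0,1]$. The spectra of $\chi c$, and of $\chi\gamma_l$ for $l\in J$, lie in $\{k_n\in M\mathbb Z\}$. Their limits are therefore independent of $x_n$.

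Thus the functions $v\notin U$ converge along a subsequence to an element of $\mathcal D_{J\cup\{i\}}(\alpha)\subset U$. This contradicts the openness of $U$. $\square$

**Proof of Proposition 1 for the polydisc.** Rescale so that $\ell_i\le1$. We have $\mathcal D_{\{1,\dots,m\}}(\alpha)\subset U$. Apply Lemma 4 $m$ times, removing one index each time. This gives a tuple $\sigma$, arbitrarily close to $\alpha$ in $L^p$, with $\mathcal D_\emptyset(\sigma)\subset U$. The function
$$A'(a)=A(a)+\sum_i\ell_i(a)(\sigma_i-\alpha_i)$$
is pluriharmonic and has value $1$ at $0$. On $\mathbb T^n$ it equals $\sum\ell_i(a)\sigma_i$, which lies between $0$ and $\sum\sigma_i$. Hence $A'(a)\in\mathcal P^p$ and $\mathcal M(A')\subset\mathcal D_\emptyset(\sigma)\subset U$. $\square$

## 4. Rigidity on the ball

Here we concentrate each $\alpha_i$ near a family of hypersurfaces in $\mathbb T^n$. Because the sphere is curved, positivity then requires a correction proportional to the Fisher information density of $\alpha_i$. We add almost exactly this amount. Convexity of the Fisher information then restricts the ways in which the resulting function can split.

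Put $\Pi(z)=z_1\cdots z_n$. On $\overline\Omega$ we have $|\Pi|\le1$, with equality only on $\mathbb T^n$. Let $Y=\{y\in\mathbb R^n:\sum y_j=0\}$. For functions on $\mathbb T^n$, let $\nabla$ denote the angular gradient projected onto $Y$. Thus $\nabla\gamma=0$ exactly when $\gamma$ has spectrum in $\Gamma$. Set
$$I_i=\frac{|\nabla\alpha_i|^2}{2\alpha_i}.$$

We extend trigonometric polynomials as Laurent polynomials. Fix distinct $s_1,\dots,s_m\in\mathbb T$ and put $h_i(t)=(s_i+t)/(s_i-t)$. For $\lambda\in\mathbb T$, write $T=\lambda\Pi(z)^N$ and define
$$w_N(a,\lambda;z)=A(a)(z)+\sum_i\ell_i(a)\operatorname{Re}\big[\alpha_i(z)(h_i(T)-1)\big].$$
For large $N$, the zeros of $T$ cancel the poles of the $\alpha_i$. Then $w_N$ is pluriharmonic on $\Omega$, with value $1$ at $0$.

**Lemma 5.** *There is a continuous function $\beta^*\ge0$ on $K\times\mathbb T^n\times\mathbb T$, with $\beta^*(a,x,s_i)=\ell_i(a)I_i(x)$, that has the following property. Suppose that along a sequence $N\to\infty$ we have*
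$$a_N\to a,\qquad\Omega\ni z_N\to x,\qquad T_N=\lambda_N\Pi(z_N)^N\to t,$$
*and that $Nw_N(a_N,\lambda_N;z_N)$ is bounded above. Then $x\in\mathbb T^n$, $t\in\mathbb T$, and*
$$\liminf Nw_N(a_N,\lambda_N;z_N)\ge-\beta^*(a,x,t).$$

*Proof.* If $x\notin\mathbb T^n$, then $|\Pi(x)|<1$ and $w_N\to A(a)(x)>0$, contrary to the hypothesis. So $x\in\mathbb T^n$.

Write the coordinates of $z_N$ as $x_j'e^{y_j-\omega/n}$, with $x'\in\mathbb T^n$, $y\in Y$ and $\omega>0$. Here $x'\to x$, $y\to0$ and $\omega\to0$. The condition $|z_N|^2<n$ says that
$$\omega>\omega(y):=\frac n2\log\Big(\frac1n\sum_je^{2y_j}\Big)=|y|^2+O(|y|^3).\tag{7}$$
Taylor expansion therefore gives
$$|\operatorname{Im}\alpha_i(z_N)|\le(|\nabla\alpha_i(x)|+o(1))\sqrt\omega.$$
The function $A(a_N)-\sum\ell_i(a_N)\operatorname{Re}\alpha_i$ vanishes on $\mathbb T^n$. So for large $N$ its value at $z_N$ is at least $-C\sqrt\omega$, where $C$ does not depend on the sequence.

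Put $\rho=\tanh(N\omega)$. Since $|T_N|=e^{-N\omega}$, we have the identity
$$\operatorname{Re}h_i(T_N)=\frac\rho2\big(1+|h_i(T_N)|^2\big).$$
It follows that $w_N\ge\frac\rho2E_N-\sqrt\omega\,G_N$, where
$$E_N=\sum_i\big(\ell_i(a)\alpha_i(x)+o(1)\big)\big(1+|h_i(T_N)|^2\big),$$
$$G_N=C+\sum_i\big(\ell_i(a)|\nabla\alpha_i(x)|+o(1)\big)|h_i(T_N)|.$$
Now $E_N$ is bounded away from $0$, $G_N=O(E_N)$, and $\limsup w_N\le0$. Hence $\rho\to0$. This gives $|t|=1$ and $\rho\sim N\omega$. By the arithmetic–geometric mean inequality,
$$Nw_N\ge-\frac{N\omega}\rho\cdot\frac{G_N^2}{2E_N}\longrightarrow-\beta^*(a,x,t),$$
where
$$\beta^*(a,x,t)=\frac{\big(C+\sum_i\ell_i(a)|\nabla\alpha_i(x)||h_i(t)|\big)^2}{2\sum_i\ell_i(a)\alpha_i(x)(1+|h_i(t)|^2)}.$$
Near $t=s_i$ the $i$-th terms dominate, so this function extends continuously with value $\ell_i(a)I_i(x)$. $\square$

**Proof of Proposition 1 for the ball.**

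**Step 1: construction.** Fix $\delta>0$. We claim that there are real trigonometric polynomials $\beta_a(x,t)$ of bounded degree, continuous and affine in $a$, and a constant $C_\delta>0$, such that
$$\beta_a>\beta^*(a,\cdot,\cdot),\qquad\beta_a(x,s_i)<\ell_i(a)I_i(x)+2\delta,\qquad\int\beta_a(x,t)\,dt=C_\delta.\tag{8}$$

Take continuous functions $0\le\vartheta_i\le1$ with $\vartheta_i(s_i)=1$, supported in short disjoint arcs on which $\beta^*<\ell_iI_i+\delta$ for all $a$ and $x$. Consider
$$\sum_i\vartheta_i(t)\big(\ell_i(a)I_i(x)+\delta\big)+\Big(1-\sum_i\vartheta_i(t)\Big)R_a(x),$$
where $R_a(x)$ is chosen to make the mean over $t$ equal to $C_\delta$. Then $R_a$ is affine in $a$, and it exceeds $\max\beta^*$ if $C_\delta$ is large. A Fejér mean of high order in $(x,t)$ now satisfies (8).

Write $\beta_a(x,t)=C_\delta+\operatorname{Re}\sum_{l\ge1}\beta_{a,l}(x)t^l$, and define $\beta_a(z,T)$ by the same formula. For large $N$ this is pluriharmonic in $z$ and bounded on $\Omega$ uniformly in $N$. Moreover, for all large $N$,
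$$w_N(a,\lambda;z)+N^{-1}\beta_a(z,T)\ge0\qquad\text{for all }a,\lambda,z.$$
Indeed, a convergent sequence of counterexamples would contradict Lemma 5 and the first inequality in (8).

Let $\chi$ be a smooth probability density on $\mathbb T$, supported in a short arc about $1$. Define
$$u_{N,a}(z)=\int_{\mathbb T}\big[w_N(a,\lambda;z)+N^{-1}\beta_a(z,\lambda\Pi(z)^N)\big]\chi(\lambda)\,d\lambda\ \in\mathcal C.$$
The functions $t\mapsto\int h_i(\lambda t)\chi(\lambda)\,d\lambda$ are smooth on $\overline{\mathbb D}$ and equal $1$ at $0$. Hence
$$|u_{N,a}-A(a)|\le C_{\delta,\chi}\big(|\Pi|^{N-D}+N^{-1}\big),$$
where $D$ bounds the degrees of the $\alpha_i$. Therefore the maps $A_N(a)=u_{N,a}/(1+C_\delta/N)$ converge to $A$ in $\operatorname{Aff}(K,\mathcal P^p)$.

On $\mathbb T^n$, with $t=\Pi(x)^N$ and $\beta_a^\chi(x,t)=\int\beta_a(x,\lambda t)\chi(\lambda)\,d\lambda$, we have
$$u_{N,a}(x)=\sum_i\ell_i(a)\alpha_i(x)\chi(s_i\bar t)+N^{-1}\beta_a^\chi(x,t).\tag{9}$$

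**Step 2: the limit $N\to\infty$.** Suppose the proposition fails. Then for every $\delta$ and $\chi$, and all large $N$, there is a splitting
$$u_{N,a_N}=v_N+v_N',\qquad v_N,v_N'\in\mathcal C,\qquad v_N\notin U.$$
We take two-scale limits, as in homogenization theory. Let $\nu_N,\nu_N'$ be the images of the measures $v_N,v_N'$ under $x\mapsto(x,\Pi(x)^N)$. Thus $\hat\nu_N(k,l)=\hat v_N(k+lN\mathbf1)$.

Along a subsequence, $a_N\to a$, $v_N\to v\notin U$, $\nu_N\to\nu$ and $\nu_N'\to\nu'$. The $x$-marginal of $\nu$ is $v$, and by (9),
$$\nu+\nu'=\sum_i\ell_i(a)\alpha_i(x)\chi(s_i\bar t).$$

For $\eta\in Y$, put $y=\eta/N$ and $r_j=e^{y_j-\omega(y)/n}$. The polydisc with radii $r_j$ lies in $\Omega$. So $v_N(r_1z_1,\dots,r_nz_n)$ has a positive boundary measure on $\mathbb T^n$. Let $\nu_N^\eta$ be its image under $x\mapsto(x,\Pi(x)^N)$. Then
$$\hat\nu_N^\eta(k,l)=\hat\nu_N(k,l)\prod_jr_j^{|k_j+lN|}.$$
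For $l\ne0$ and $N>|k|_\infty$, the logarithm of the product is
$$\operatorname{sgn}(l)\,k\cdot\Big(y-\frac{\omega(y)}n\mathbf1\Big)-|l|N\omega(y).$$
By (7), for fixed $k$ the numbers $N(\hat\nu_N^\eta-\hat\nu_N)(k,l)$ are $O(1+|l|)$, uniformly for large $N$. They converge to $m_\eta(k,l)\hat\nu(k,l)$, where
$$m_\eta(k,l)=\operatorname{sgn}(l)\,k\cdot\eta-|l||\eta|^2\quad(l\ne0),\qquad m_\eta(k,0)=\sum_j|k_j|\eta_j.$$
Let $M_\eta$ be the Fourier multiplier with this symbol. Make the same construction for $v_N'$ with an independent vector $\eta'\in Y$.

Let $\varphi(x)\ge0$ be a trigonometric polynomial. Let $\psi(t)\ge0$ be smooth and vanish on the supports of all the functions $\chi(s_i\bar t)$. By (9), $N\langle\nu_N+\nu_N',\varphi\psi\rangle\to\langle\beta_a^\chi,\varphi\psi\rangle$. Since $\nu_N^\eta$ and $(\nu_N')^{\eta'}$ are positive, we obtain
$$\big\langle\beta_a^\chi+M_\eta\nu+M_{\eta'}\nu',\ \varphi\psi\big\rangle\ge0\qquad(\eta,\eta'\in Y).\tag{10}$$

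**Step 3: the remaining limits.** Shrink the support of $\chi$ to $\{1\}$ and pass to subsequential limits, keeping the same letters. Now $\nu$ and $\nu'$ are carried by the tori $\{t=s_i\}$. On these they have densities $\mu_i,\mu_i'\ge0$ with
$$\mu_i+\mu_i'=\ell_i(a)\alpha_i,\qquad v=\sum_i\mu_i\text{ on }\mathbb T^n,\qquad v\in\mathcal C\setminus U.\tag{11}$$
Inequality (10) holds with $\beta_a$ in place of $\beta_a^\chi$, for every smooth $\psi\ge0$ vanishing near all the $s_i$.

Away from $\theta=0$ we have the distributional identities
$$\sum_l\operatorname{sgn}(l)e^{\mathrm il\theta}=\mathrm i\cot\frac\theta2,\qquad-\sum_l|l|e^{\mathrm il\theta}=\frac1{2\sin^2(\theta/2)}.$$
Writing $t=s_ie^{\mathrm i\theta_i}$, we get, for $t\notin\{s_1,\dots,s_m\}$,
$$M_\eta\nu=\sum_i\Big[\cot\frac{\theta_i}2\ \eta\cdot\nabla\mu_i+\frac{|\eta|^2\mu_i}{2\sin^2(\theta_i/2)}\Big]+\eta\cdot\Lambda.$$
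Here $\Lambda$ is a vector of distributions in $x$, independent of $t$ and $\eta$. The same formula holds for $\nu'$.

These expressions are continuous in $t$. So for each fixed $t\notin\{s_1,\dots,s_m\}$ and all $\eta,\eta'$, the distribution $\beta_a+M_\eta\nu+M_{\eta'}\nu'$ in $x$ is nonnegative. Take $\eta=\xi\sin(\theta_i/2)$ and $\eta'=\xi'\sin(\theta_i/2)$, and let $t\to s_i$. By (8),
$$\ell_i(a)I_i+2\delta+\xi\cdot\nabla\mu_i+\tfrac12|\xi|^2\mu_i+\xi'\cdot\nabla\mu_i'+\tfrac12|\xi'|^2\mu_i'\ge0\qquad(\xi,\xi'\in Y).\tag{12}$$

Finally, let $\delta\to0$ along a subsequence. In the weak-* limit, (11) still holds, and (12) holds with $\delta=0$.

Taking $\xi'=0$ and both signs of $\xi$ shows that $\nabla\mu_i\in L^\infty$. Likewise $\nabla\mu_i'\in L^\infty$. Using a countable dense set of vectors, we see that at almost every $x$, (12) holds for all $\xi,\xi'$ simultaneously.

By (11), the left side of (12) vanishes at $\xi=\xi'=-\nabla\alpha_i/\alpha_i$. This is therefore a minimum, and the derivative in $\xi$ vanishes there:
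$$\nabla\mu_i=\mu_i\,\frac{\nabla\alpha_i}{\alpha_i}.$$
Thus $\gamma_i=\mu_i/\alpha_i$ is bounded and nonnegative, with $\nabla\gamma_i=0$. So $v\in\mathcal D\subset U$, contradicting (11). $\square$

This completes the proof of Theorem A.

## 5. Proof of Corollary B

Write $E=\operatorname{ext}\mathcal P$. It is a $G_\delta$, as in every metrizable compact convex set. The density statements in (1) and (2) are Theorem A with $K$ a point. Statement (3) is immediate.

Suppose that $u=\operatorname{Re}f\le M$ is extreme. Put
$$\phi(w)=\frac1{2M+w}-\frac1{2M-w}.$$
Its real part vanishes on the imaginary axis, and $\phi'$ is bounded on the strip $0\le\operatorname{Re}w\le M$. Hence $|\operatorname{Re}\phi(f)|\le Cu$. Extremality gives $\phi(f)=cf+c'$ for constants $c,c'$, which forces $f$ to be constant. But the constant $1$ is not extreme. This completes (2).

For (4) we use two results of Toruńczyk.

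- A subset $E$ of an absolute retract is an absolute retract if there is a homotopy $H$ of the ambient space with $H_0=\mathrm{id}$ and with $H_s$ taking values in $E$ for all $s>0$ [14].
- A separable completely metrizable absolute retract $E$ is homeomorphic to $\ell^2$ if it has the following property [15]. For every open cover $\mathcal U$ and every sequence of maps $f_j$ from the Hilbert cube into $E$, there are maps $g_j$ into $E$, $\mathcal U$-close to the $f_j$, whose images form a discrete family.

Every continuous map from a compact metric space $Z$ into $\mathcal P$ is a uniform limit of continuous maps into $E$. To see this, extend it affinely to the probability measures on $Z$, apply Theorem A, and restrict to point masses.

Write $\mathcal P\setminus E$ as an increasing union of compact sets $F_j$. Consider the complete space of homotopies $H$ of $\mathcal P$ with $H_0=\mathrm{id}$. Those for which $H(\mathcal P\times[1/j,1])$ misses $F_j$ form an open set. This set is dense: take $r:\mathcal P\to E$ close to the identity, and replace $H_s$ by
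$$(1-\min(js,1))H_s+\min(js,1)\,r\circ H_s.$$
Baire's theorem gives a homotopy as in the first result. Since the convex set $\mathcal P$ is an absolute retract, so is $E$.

Now let $\mathcal U$ and $f_j$ be given. For a small constant $c\in(0,\frac12)$, define a continuous function on $\mathcal P$ by
$$\rho(u)=c\sup_{V\in\mathcal U}\min\{1,\operatorname{dist}(u,E\setminus V)\}.$$
It is positive on $E$. The map $f_j'=(1-\rho\circ f_j)f_j+(\rho\circ f_j)\cdot1$ has compact image disjoint from $E$. We can therefore choose inductively maps $g_j$ into $E$, with pairwise disjoint images, within $\min\{1/j,\min\rho\circ f_j\}$ of $f_j'$. If $c(1+\operatorname{diam}\mathcal P)<1$, then $g_j$ is $\mathcal U$-close to $f_j$.

Suppose that $g_j(z_j)\to e\in E$ along a subsequence. We may assume $f_j(z_j)\to u\in\mathcal P$. Then $e=(1-\rho(u))u+\rho(u)\cdot1$. Since $e$ is extreme and $1$ is not, $\rho(u)=0$ and $u=e$. This contradicts $\rho>0$ on $E$. So the images of the $g_j$ are locally finite, and hence discrete. $\square$

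## 6. Proof of Theorem C

Write $z=(z_1,z')$, $t=z_1^N$ and $Q=q-t\tilde q$. The identity
$$\frac2F=\frac{1+B}{1-B}+\frac{1+t}{1-t}$$
shows that $\operatorname{Re}F>0$ on $\mathbb D^n$. At points of $\mathbb T^n$ where $Q\ne0$, the function $\operatorname{Re}F$ extends continuously by $0$. So its boundary measure is carried by $\{Q=0\}$.

Let $h$ be holomorphic with $0\le\operatorname{Re}h\le\operatorname{Re}F$. Then $Q$ annihilates the boundary measure of $\operatorname{Re}h$, so $Qh=-Q\bar h$ as formal Fourier series. Comparing spectra, $Qh$ is a polynomial, of degree at most $N+d$ in $z_1$. This reduction is due to McDonald [7].

Let $s^N=1$. Since $B(s,\cdot)$ is nonconstant, $Q$ has no zeros on $\{s\}\times\mathbb D^{n-1}$. Thus $h$ and $F$ are holomorphic near this set, and $F$ vanishes on it. Hence $h(s,\cdot)$ is an imaginary constant $\beta_s$. Also, $\operatorname{Re}h(se^{\mathrm i\theta},z')$ has a minimum at $\theta=0$. So $s\,\partial_1h(s,\cdot)$ is real-valued, and therefore constant.

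Let $\beta(z_1)$ be the polynomial of degree less than $N$ with $\beta(s)=\beta_s$ at each such $s$. Then
$$Qh=\beta\,(q-\tilde q)+(1-t)S$$
for a polynomial $S$ of degree at most $d$ in $z_1$. Equivalently,
$$h=\beta+(1-t)\frac{S-\beta\tilde q}Q.$$
Differentiating at $z_1=s$ gives constants $c_s$ with
$$S(s,\cdot)=\beta_s\,\tilde q(s,\cdot)+c_s\,(q-\tilde q)(s,\cdot).\tag{13}$$

Regard $S,q,\tilde q$ as polynomials in $z_1$ with values in a finite-dimensional space of polynomials in $z'$. The exterior product $S\wedge q\wedge\tilde q$ has degree at most $3d$. By (13) it has $N>3d$ zeros, so it vanishes identically.

The vectors $q(s,\cdot)$ and $\tilde q(s,\cdot)$ are independent for $|s|\le1$, by hypothesis. By reflection they are independent for $|s|\ge1$, and their coefficients of $z_1^d$ are independent too. Therefore
$$S=b\,\tilde q+c\,(q-\tilde q),$$
where $b$ and $c$ are rational functions of $z_1$ with no poles on the Riemann sphere. They are constants. By (13), $\beta\equiv b$, and so $h=b+cF$. Here $b$ is imaginary, and $c$ is real because $s\,\partial_1h(s,\cdot)=-Nc$. Thus $\operatorname{Re}h=c\operatorname{Re}F$, and the ray is extreme.

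**Proof of (1).** Fix $M>\deg f$. For suitable small $\tau,\varepsilon>0$, the polynomial $b=1-\varepsilon(f+\tau z_n^M)$ has modulus less than $1$ on $\overline{\mathbb D}^n$. Take $d>2M$ and put
$$W=(z_1\cdots z_n)^d,\qquad b^*(z)=\overline{b(1/\bar z)},\qquad q=1+b^*W.$$
Then $q$ has no zeros on $\overline{\mathbb D}^n$, and $\tilde q=W+b$ for $\mathbf d=d\mathbf1$. The difference $B-b=(1-bb^*)W/q$ is divisible by $z_n^{M+1}$. So the coefficient of $z_n^M$ in $B(s,\cdot)$ is $-\varepsilon\tau\ne0$ for every $|s|\le1$. Hence $F/\varepsilon$ is an extreme point, and $F/\varepsilon=f+O(|z|^M)$.

**Proof of (2).** Let $p$ have bidegree $(n_1,n_2)$, no zeros in $\mathbb D^2$, and no common factor with its reflection $\tilde p$, and suppose $\tilde p(0)=0$. It is *saturated* if all $2n_1n_2$ common zeros of $p$ and $\tilde p$ in $\mathbb P^1\times\mathbb P^1$ lie on $\mathbb T^2$. Knese's conjecture [5, Conj. 1.7] states that if $(p+\tilde p)/(p-\tilde p)$ is extreme, then $p$ is saturated and $p-\tilde p$ is irreducible.

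In variables $(z,w)$, take $q=2+zw$, $\mathbf d=(1,2)$ and $N=4$. Then $B=w(1+2zw)/(2+zw)$ is nonconstant in $w$ for every $z$. Hence
$$F=\frac{(1-z^4)(2-w+zw-2zw^2)}{2+zw-z^4w-2z^5w^2}$$
is extreme, with $F(0)=1$. We have $F=(p+\tilde p)/(p-\tilde p)$, where
$$p=4-w+2zw-2zw^2-2z^4-z^5w,$$
$$\tilde p=4z^5w^2-z^5w+2z^4w-2z^4-2zw^2-w.$$

The polynomial $p=Q(1+F)$ has bidegree $(5,2)$ and no zeros in $\mathbb D^2$. The common zeros of $p$ and $\tilde p$ in $\mathbb C^2$ are the eight points where $z^4=1$ and $q=\tilde q$, so there is no common factor. But the coefficients of $w^2$ in $p$ and $\tilde p$ both vanish at $z=0$. Thus $(0,\infty)$ is a common zero off $\mathbb T^2$, and $p$ is not saturated. $\square$
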